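# Planar contact homology spheres with infinitely many exotic contractible Stein fillings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct hyperbolic integer homology spheres with planar contact structures that admit infinitely many contractible Stein fillings. The fillings are pairwise homeomorphic and pairwise non-diffeomorphic. More generally, every homotopy type realized by a Stein filling of a planar contact 3-manifold is realized by such an infinite exotic family.

## 1. Introduction

A contact 3-manifold is *planar* if it is supported by an open book of genus zero. Baykur [Ba] disproved the conjecture that such a manifold has only finitely many Stein fillings. His fillings have $b_1=b_2=1$ and are distinguished by their fundamental groups $\mathbb Z/(2n+1)\rtimes\mathbb Z$. Ozbagci [Oz1, Oz2] identified Baykur's building block with the disk cotangent bundle of the Klein bottle. He used it to find planar rational homology spheres with infinitely many rational homology ball fillings. In all these families the fillings are pairwise non-homeomorphic. These results leave open whether finiteness holds for simply connected fillings, or within one homeomorphism type.

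Without planarity, infinite families of homeomorphic, non-diffeomorphic Stein fillings are known. They can be simply connected [AEMS], have $b_2=2$ [AY], or have any finitely presented fundamental group [AhO]. Teng [Te] showed that one of Gompf's infinite order corks [Go] is Stein, constructed further examples, and left open whether their twists are contactomorphisms.

**Theorem A.** *Let $V$ be any Stein filling of a planar contact 3-manifold. There are infinitely many closed hyperbolic 3-manifolds, each carrying a planar contact structure with infinitely many Stein fillings that are*

1. *homotopy equivalent to $V$, with the same intersection form;*
2. *pairwise homeomorphic;*
3. *pairwise non-diffeomorphic.*

In (3), no condition is imposed on the boundary or on orientations. We may take $V=B^4$, or take $V$ with any finitely presented fundamental group [GGP].

**Corollary B.** *Infinitely many hyperbolic integer homology spheres carry planar contact structures with infinitely many pairwise homeomorphic, pairwise non-diffeomorphic contractible Stein fillings. Every finitely presented group is the fundamental group of an infinite exotic family of Stein fillings of a planar contact 3-manifold.*

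To my knowledge, no contact 3-manifold, planar or not, was previously known to have infinitely many contractible Stein fillings. The main step is the construction of an infinite order cork that is planar and whose twist is a contactomorphism.

**Theorem C.** *There are a contractible Stein domain $W$, with a Lefschetz fibration of genus zero, and a diffeomorphism $\tau$ of $\partial W$ preserving the boundary open book, such that no nonzero power of $\tau$ extends to a diffeomorphism of $W$. The map $\tau$ is isotopic to a contactomorphism.*

Section 3 constructs planar Lefschetz fibrations on products $N\times[0,1]$, for a family of 3-manifolds $N$ with torus boundary. Section 4 detects twisting along that torus by Seiberg–Witten invariants. Section 5 kills $\pi_1(N)$ with one relation, and Section 6 makes the boundary hyperbolic. Our pages have many boundary components, and we do not estimate their number.

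Several ideas come from earlier work. Regluing a block with reducible monodromy is Baykur's method. Our products are modelled on Ozbagci's description of Baykur's block. Corks built from $N\times[0,1]$ and a torus twist are due to Gompf [Go]. Removing boundary symmetries with a homology cobordism is an idea of Akbulut and Ruberman [AR].

## 2. Preliminaries

We write $t_c$ for the right-handed Dehn twist along $c$. Mapping classes are composed from right to left, and paths from left to right.

### Planar fibrations

A *planar fibration* is a positive Lefschetz fibration over the disk whose fiber $\Sigma$ is a bounded surface of genus zero and whose vanishing cycles are homologically essential. Its total space is $\Sigma\times D^2$ with 2-handles attached along the vanishing cycles, on successive pages, with framing $-1$ relative to the page. It is a Stein filling of the contact structure supported by its boundary open book [LP, AO, Pl]. Conversely, every Stein filling of a planar contact manifold is diffeomorphic to a planar fibration [We].

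An *enlargement* of a planar open book is a cobordism $\mathcal C$ built in two stages. First attach 1-handles to the page, keeping it planar. Then add vanishing cycles on pages. Suppose a planar fibration is glued to the incoming end of $\mathcal C$ by any diffeomorphism of open books. The result is a planar fibration, and hence a Stein filling of the outgoing end.

**Lemma 2.1.** *Lowering the framings of the 2-handles in an enlargement gives a cobordism that is again an enlargement.*

*Proof.* Let $d$ be one of the added cycles. Take the boundary connected sum of the page with an annulus, and add its core $s$ as a vanishing cycle. This adds a cancelling pair of handles. The curve $s$ is then a split unknot with page framing $-1$. Replacing $d$ by a band sum of $d$ and $s$ in the page therefore preserves the attaching link and lowers the framing of $d$ by one. ∎

### Torus twists

Let $T$ be a torus and let $\gamma\in H_1(T)$. The *twist along $T$ in direction $\gamma$* is the map $(u,s)\mapsto(u+s\gamma,s)$ of a collar $T\times[0,1]$, smoothed and extended by the identity.

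Suppose a curve $\alpha$ splits a page as $S\cup S'$. Suppose also that the monodromy is $\psi\psi'$, with $\psi$ and $\psi'$ supported in the interiors of $S$ and $S'$. The 3-manifold then splits as $N\cup_TN'$ along $T=\alpha\times S^1$. Here $N$ is the mapping torus of $\psi$ together with the adjacent binding solid tori. Put $\gamma=\mathrm{pt}\times S^1\subset T$.

Let $\tau$ act by $\psi$ on every page of $N$ and by the identity elsewhere. It preserves the open book.

**Lemma 2.2.** *The map $\tau$ is isotopic, by an isotopy supported in $N$, to the twist along $T$ in direction $\pm\gamma$.*

*Proof.* The suspension flow $\Phi_s$ extends over the binding solid tori by rotating their meridian disks, and $\Phi_1=\tau|_N$. Choose a function $\chi$ of the collar coordinate that is $0$ near $T$ and $1$ outside a thin collar. The maps $u\mapsto\Phi_{1-s\chi(u)}(u)$, for $0\le s\le1$, give the isotopy. ∎

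### Embedding very negative handles

**Lemma 2.3.** *Let $Z$ be a compact, oriented, simply connected 4-manifold with $\partial Z=-Y$. Let $\mathcal C$ be an oriented cobordism obtained from $Y\times[0,1]$ by attaching 1-handles, and then 2-handles along a fixed link. If all framings are sufficiently negative, then for some $r$*
$$Z\#r\overline{\mathbb{CP}}{}^2\cong\mathcal C\cup Z'\quad\text{relative to }Y,$$
*with $Z'$ simply connected.*

*Proof.* Embed the 1-handles as neighborhoods of arcs in $Z$. Their complement is simply connected, so the link bounds immersed disks in it. Blowing up removes double points of either sign, and we obtain disjoint embedded disks.

Each further blow-up at a point of a disk lowers its framing by one. This realizes all sufficiently negative framings, using at least one further blow-up on each disk. The corresponding exceptional spheres kill the meridians of the disks. These meridians normally generate $\pi_1(Z')$. ∎

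## 3. A planar fibration on a product

### The relation

Fix a sequence $j(1),\dots,j(m)\in\{1,2\}$ in which both values occur. Start with a flat annulus with horizontal core $\alpha$, top boundary $h_0$ and bottom boundary $\delta$.

- Choose two disjoint round disks centered on $\alpha$, with boundaries $L_1,L_2$.
- Choose distinct circles $e_1,\dots,e_m$, with $e_i$ inside $L_{j(i)}$ and concentric with it.
- Make a small hole $v_i$ at the lowest point of each $e_i$.
- For $j=1,2$, make a small hole $h_j$ above $\alpha$ and inside all the circles concentric with $L_j$.

Call the resulting planar surface $\Sigma$, and let $S$ and $S'$ be its parts above and below $\alpha$. Thus $S$ is a four-holed sphere with boundary $\alpha,h_0,h_1,h_2$. Let $c_j\subset S$ run just above $\alpha$ and over the top of $L_j$. It separates $\alpha,h_j$ from $h_0,h_{3-j}$. The curves $c_1$ and $c_2$ meet twice.

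Let $o_i$ be the union of the lower half of $e_i$ and the part of $\alpha$ outside $e_i$, pushed slightly below $\alpha$. Let $e_i^+,o_i^+$ be parallel copies of $e_i,o_i$ passing just below $v_i$. Let $e_i^-,o_i^-$ be parallel copies passing just above $v_i$. Set
$$P_i=t_{e_i^+}t_{e_i^-}^{-1},\qquad R_i=t_{o_i^+}t_{o_i^-}^{-1}t_{v_i}.$$
Each $R_i$ is supported in $S'$. The $P_i$ commute, and their product telescopes:
$$t_{h_1}t_{h_2}P_1\cdots P_m=t_{L_1}t_{L_2}.\tag{1}$$

When $v_i$ is shrunk to a point, $R_i$ pushes it once around $o_i$. Let $\sigma_i$ be the quarter of $e_i$ that runs from $v_i$ to $\alpha$ in the direction of this push. Let $C_i$ be the band sum of $v_i$ and $c_{j(i)}$ along $\sigma_i$, extended slightly past $\alpha$. It meets $\alpha$ twice.

**Lemma 3.1.** $P_i\,t_{C_i}=t_{c_{j(i)}}R_i$.

*Proof.* Drop the subscripts. A neighborhood of the theta graph $e\cup o$, with the hole $v$ removed, is a four-holed sphere with boundary $e^-,c,o^+,v$. Its lantern relation is
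$$t_{e^+}t_Ct_{o^-}=t_{e^-}t_ct_{o^+}t_v.$$
The twists on the right commute with all seven twists, so this is the claim.

To check the order of the factors on the left, shrink $v$ to a point. Pushing $v$ around $o$ amounts to first pushing it along $\sigma$, around $c$ and back, and then pushing it around $e$. These two pushes are $t_Ct_c^{-1}$ and $P$. ∎

It follows that
$$t_{h_1}t_{h_2}(P_1t_{C_1})\cdots(P_mt_{C_m})=\psi\psi',\tag{2}$$
where
$$\psi=t_{h_1}t_{h_2}\,t_{c_{j(1)}}\cdots t_{c_{j(m)}},\qquad\psi'=R_1\cdots R_m$$
are supported in $S$ and $S'$. Moving the $P_i$ to the left and using (1) gives a positive factorization
$$t_{L_1}t_{L_2}\,t_{C_1'}\cdots t_{C_m'}=\psi\psi',\qquad C_i'=(P_{i+1}\cdots P_m)^{-1}(C_i).\tag{3}$$
Let $X$ be the planar fibration defined by (3). Write $\partial X=N\cup_TN'$ as in Section 2.

### The total space

**Proposition 3.2.** *There is a diffeomorphism $X\cong N\times[0,1]$ under which $N\subset\partial X$ is $N\times\{1\}$.*

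*Proof.* Let $U\subset X$ be the union of $\Sigma\times D^2$ and the handles along $L_1,L_2$. The vertical arc from $h_j$ to $h_0$ meets $L_j$ once and misses $L_{3-j}$. So these two handles cancel two of the $m+3$ one-handles, and
$$U\cong\natural^{m+1}S^1\times B^3.$$

Build $\partial X$ from slabs $\Sigma\times(\text{interval})$, glued successively by the factors in (2). The belt circle of the handle along $C_i'$ is then a copy of $C_i$. It lies on the page just before the factor $P_it_{C_i}=t_{c_{j(i)}}R_i$ is applied. Call the time of this page $\theta_i$.

Each belt circle meets each of $N,N'$ in one arc. Let $H\subset N$ and $H'\subset N'$ be the exteriors of these arcs. We show that both are handlebodies, using the following observation.

> $(*)$ Suppose disjoint properly embedded annuli cut a connected orientable 3-manifold into solid tori. Then the exterior of one spanning arc in each annulus is a handlebody.

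Indeed, what remains of each annulus is a disk, and these disks cut the exterior into solid tori.

*Step 1: $H$ is a handlebody.* The arc $C_i\cap S$ is isotopic in $S$ to the upper half $\eta_i$ of $e_i$. In $S$ cut along $\eta_i$, the curve $c_{j(i)}$ is parallel to a boundary circle. At time $\theta_i$ that circle lies on $\partial H$. Hence omitting the gluing twist $t_{c_{j(i)}}$ does not change the diffeomorphism type of $H$.

Omit all these twists, so that the monodromy becomes $t_{h_1}t_{h_2}$. The arcs now span the disjoint annuli $\eta_i\times S^1$. The $\eta_i$ cut $S$ into disks and three annuli, one around each of $h_0,h_1,h_2$. Each disk gives a solid torus. So does each annulus, together with its binding solid torus. Now apply $(*)$.

*Step 2: $H'$ is a handlebody.* Fill in the holes $v_i$ of $S'$. The monodromy becomes trivial, and $N'$ is replaced by a solid torus $\widehat N'$. The holes trace out a closed braid in $\widehat N'$. Its strand $\kappa_i$ stays at $v_i$, except during a short interval after $\theta_i$, when it runs once around $o_i$.

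The arc $C_i\cap S'$ is the frontier of a neighborhood of $v_i\cup\sigma_i$, and $v_i$ is a longitude of its binding solid torus. Removing this arc is therefore equivalent to removing that solid torus together with $\sigma_i\times\{\theta_i\}$. So $H'$ is the exterior in $\widehat N'$ of the graphs
$$\kappa_i\cup(\sigma_i\times\{\theta_i\}).$$

Just after $\theta_i$, the strand $\kappa_i$ runs parallel to $\sigma_i$ and then parallel to $T$. Finally it returns to $v_i$ along the other lower quarter of $e_i$. Slide the outgoing end of the loop $\kappa_i$ along $\sigma_i\times\{\theta_i\}$ and then along $T$, eliminating the first two portions. This slide misses the other graphs and does not change the exterior.

The graph has become a spanning arc of the annulus $(\text{lower half of }e_i)\times S^1$. These annuli are disjoint and cut $\widehat N'$ into solid tori. Apply $(*)$ again.

*Step 3: the product structure.* Write each of the $m$ remaining handles as $D^2\times D^2$, attached along $\partial D^2\times D^2$. It meets $N$ in $D^2\times I_+$, for an arc $I_+\subset\partial D^2$.

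The closure of $\partial U\setminus H$ is $H'$ with the $m$ attaching solid tori glued on along longitudinal annuli. It is therefore a handlebody. So $\partial H$ is a Heegaard surface of genus $m+1$ in $\partial U=\#^{m+1}S^1\times S^2$. Such a splitting is standard [Wa], and every diffeomorphism of $\partial U$ extends over $U$ [LaP]. Hence $U\cong H\times[0,1]$, with $H=H\times\{1\}$.

Each attaching solid torus is a one-sided collar, outside $H$, of the annulus $\partial D^2\times I_+\subset\partial H$. By uniqueness of collars, we may take it to be the product of this annulus with $[0,1]$. Thus
$$X\cong\Big(H\cup\bigcup D^2\times I_+\Big)\times[0,1]=N\times[0,1].\qquad∎$$

From now on we choose the sequence $j$ so that
$$\psi=t_{h_1}t_{h_2}\;t_{c_2}^{\,q}\,t_{c_1}\,t_{c_2}^{\,p}\,t_{c_1},\tag{4}$$
and we write $N=N(p,q)$.

## 4. Detecting the twist

Let $F$ be a torus with one hole, and let $\ell\subset F$ be a nonseparating curve. For $A\in SL_2(\mathbb Z)$, let $N_A$ be the result of cutting $F\times S^1$ along $\ell\times S^1$ and regluing by $A$.

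**Lemma 4.1.** *There are a matrix $A$ and a framed two-component link in $N_A$ such that, for all $p,q$, integral $(p,q)$-surgery on the link gives $N(p,q)$. On the boundary, $\alpha$ corresponds to the $S^1$ factor.*

*Proof.* The manifold $N(p,q)$ comes from $N(0,0)$ by surgeries on two copies of $c_2$. The coefficients are $-1/p$ and $-1/q$ relative to the page. Let $N_\infty$ be the result of $0$-surgery on both copies. Then $N(p,q)$ is $(p,q)$-surgery on the dual link in $N_\infty$, framed by the old meridians. It remains to identify $N_\infty$.

Remove the three binding solid tori, and cut along the two surgered pages. Each such page has been compressed along $c_2$ into two annuli. One joins $h_0$ to $h_1$, and the other joins $\alpha$ to $h_2$.

Each of the two resulting pieces is $S\times[0,1]$ with three-dimensional 2-handles attached along $c_2\times\{0\}$ and $t_{c_1}^{-1}(c_2)\times\{1\}$. This is the exterior of the 4-plat with one full twist on its middle strands, which is the Hopf link. So each piece is $T^2\times[0,1]$. One end contains the annuli $h_0\times[0,1]$ and $h_1\times[0,1]$. The other contains $\alpha\times[0,1]$ and $h_2\times[0,1]$.

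Now reglue the pieces, and cut instead along their two middle tori. This gives two parts. Each consists of two copies of $(\text{annulus})\times S^1$ glued along two vertical annuli. The fibers are consistently oriented, by $h_0$ in the first part and by $\alpha$ in the second. The base of each part has Euler characteristic $-2$ and four boundary circles. Thus each part is $(\text{four-holed sphere})\times S^1$.

The meridian of each binding solid torus meets the fiber once, so the circle fibrations extend over these solid tori with no singular fibers. The first part becomes $T^2\times[0,1]$. The second becomes $(\text{pair of pants})\times S^1$, with fiber $\alpha$. Their union is $N_A$ for some $A$. ∎

For a closed oriented 4-manifold $M$ with $b^+>1$, let $\operatorname{sw}(M)$ be the largest absolute value of its Seiberg–Witten invariants. By the blow-up formula, $\operatorname{sw}$ is unchanged by blowing up.

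Say that $Z$ *detects* $(X,\tau)$ if the closed manifolds $X\cup_{\tau^n}Z$ have $b^+>1$ and, for some constant $\lambda>0$,
$$\operatorname{sw}(X\cup_{\tau^n}Z)=\lambda|n|\quad\text{for all }n\in\mathbb Z.$$

**Proposition 4.2.** *For all sufficiently large $p$ and $q$, a simply connected manifold $Z$ detects $(X,\tau)$.*

*Proof.* Consider a compact two-sided hypersurface with boundary $T$ in a closed 4-manifold. We can slit the 4-manifold along it and reglue by the $n$th power of the twist along $T$ in direction $\gamma$. Up to the sign of $n$, the result depends only on the embedded collar of $T$ in the hypersurface.

We compute the result for an embedding of $F\times S^1$. We then change the hypersurface into $N(p,q)$ without changing its collar.

*Step 1: embedding $F\times S^1$.* Embed $F$ in $S^3$ as the plumbing of two unknotted, untwisted bands, with $\ell$ the core of the first. Let $K_1,K_2$ be small circles around the two bands. Then $\partial F\cup K_1\cup K_2$ is the Borromean rings. Surgery with coefficient $1/n$ on $\partial F$ turns $K_1\cup K_2$ into the twisted Whitehead link $\Lambda_n$. This link has linking number zero and Alexander polynomial
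$$\pm n\,(t_1^{1/2}-t_1^{-1/2})(t_2^{1/2}-t_2^{-1/2}).$$

Let $E^\circ(k)$ be the exterior of a regular fiber in the elliptic surface $E(k)$. It is simply connected. For an integer $k\ge1$ chosen in Step 2, form the link surgery manifold
$$M_n=E^\circ(k)\ \cup\ \big((S^3\setminus\nu\Lambda_n)\times S^1\big)\ \cup\ E^\circ(1).$$
Each torus $(\text{meridian})\times S^1$ is glued to a fiber, and each longitude to the boundary of a normal disk of the removed fiber.

The Fintushel–Stern formula [FS, Theorem 1.9 and Corollary 1.10] gives
$$SW_{M_n}=\Delta_{\Lambda_n}\cdot SW_{E(k+1)}\cdot SW_{E(2)}=\pm n\,(t_1^{1/2}-t_1^{-1/2})^{k}(t_2^{1/2}-t_2^{-1/2}).$$
The variables correspond to twice the two fiber classes, which are independent because the linking number is zero. Thus $\operatorname{sw}(M_n)=\lambda|n|$ for some $\lambda>0$.

Consider the hypersurface $F\times S^1\subset M_0$. Since $\gamma$ meets $\alpha$ once, $\gamma$ is $\pm\partial F$ plus a multiple of the $S^1$ factor. The twist in the $S^1$ direction has the form $(u,\theta)\mapsto(u,\theta+g(u))$, where $g:F\to\mathbb R$ vanishes near $\partial F$. It is therefore isotopic to the identity relative to the boundary. So our regluing is by $t_{\partial F}^{\pm n}\times\mathrm{id}$, and it produces $M_{\pm n}$.

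Let $Q=F\times S^1\times[0,1]\subset M_0$ be a product neighborhood. The complement of $F\times[0,1]$ in $S^3$ is a handlebody whose fundamental group is normally generated by $K_1,K_2$. The elliptic pieces kill the meridians and longitudes of $K_1,K_2$, as well as the $S^1$ factor. Hence $M_0\setminus Q$ is simply connected.

We will use the following consequence of van Kampen's theorem twice.

> $(**)$ Attach 2-handles, inside the 4-manifold, to the top of a product neighborhood of a hypersurface. If the union has simply connected complement, then so does its new top hypersurface.

Indeed, the union is glued to its complement along the bottom and sides, whose fundamental group surjects onto that of the union.

*Step 2: embedding $N_A$.* On one side of $F$, which we call the top, $\ell$ bounds a disk outside $F\times[0,1]$ that meets $K_1$ once and misses $K_2$. This gives an annulus from $\ell$ to a meridian of $K_1$.

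Thicken this annulus, multiply by $S^1$, and adjoin the result to $E^\circ(k)$. We obtain an elliptic fibration $E\to D$ over a disk. It meets $Q$ in the fibers over an arc of $\partial D$. These fibers form a neighborhood of $\ell\times S^1$ in the top of $Q$.

Let $D'\subset D$ be a half-disk adjacent to this arc. Adding $E|_{D'}$ to $Q$ attaches 2-handles. It changes the top by cutting along $\ell\times S^1$ and regluing by the monodromy around $D'$.

Every element of $SL_2(\mathbb Z)$ is a positive word in the two standard Dehn twists. Since its inverse is too, this word is an initial segment of a positive relation. We can arrange that the remainder contains both generators. Such a relation defines some $E(k)$ [Mo]. So we can choose $k$ and $D'$ such that the new top is $N_A$ and $E|_{D\setminus D'}$ is simply connected.

In the complement of $Q$ we have replaced $E$ by $E|_{D\setminus D'}$. Both are simply connected, and they are attached to the rest along the same copy of $T^2\times[0,1]$. The complement therefore stays simply connected. By $(**)$, so is the complement of $N_A$.

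*Step 3: embedding $N(p,q)$.* The two ends of a product neighborhood of $N_A$ have opposite boundary orientations. At one of them, both surgery coefficients in Lemma 4.1 tend to $-\infty$ as $p,q\to\infty$. By Lemma 2.3 and $(**)$, for all large $p,q$ the manifold $N(p,q)$ embeds in a blow-up of $M_0$. Its complement is simply connected, and its boundary collar is that of $F\times S^1$.

By Proposition 3.2, a one-sided neighborhood of this hypersurface is a copy of $X$. Choose the side so that the orientations agree, and let $Z$ be the complement. By Lemma 2.2 and Step 1, $X\cup_{\tau^n}Z$ is a blow-up of $M_{\pm n}$. ∎

## 5. The cork

Draw $S$ as a disk with outer boundary $\alpha$ and holes $h_1,h_0,h_2$ from left to right. Then $c_2$ and $c_1$ are the round curves enclosing the left and right pairs of holes.

Put the base point at the top of $h_0$. Join it to the tops of $h_1,h_2$ by arcs $u_1,u_2$ running above the holes. Let $x,h,y$ be the resulting counterclockwise loops around $h_1,h_0,h_2$. Then
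$$t_{c_1}(u_1)=(hy)^{-1}u_1,\quad t_{c_2}(u_2)=(xh)^{-1}u_2,\quad t_{h_1}(u_1)=xu_1,\quad t_{h_2}(u_2)=yu_2.\tag{5}$$
Moreover, $t_{c_1}$ fixes $u_2$ and $t_{c_2}$ fixes $u_1$.

Cut the mapping torus of (4) into slabs $0,1,2,3$. They are glued in cyclic order by
$$t_{c_1},\qquad t_{c_2}^p,\qquad t_{c_1},\qquad t_{h_1}t_{h_2}t_{c_2}^q.$$
The vertical circles through the endpoints of $u_1,u_2$ bound disks in the binding solid tori. We may therefore compare loops and arcs in different slabs. Define elements of $\pi_1(N)$ as follows:

- $b_1=hy$ in slabs $0,1$, and $b_2=hy$ in slabs $2,3$;
- $a_1=xh$ in slabs $1,2$, and $a_2=xh$ in slabs $3,0$.

The group $\pi_1(N)$ is generated by the loops in slab 1, and hence by $a_1,b_1,h$.

Carry $u_1$ once around the mapping torus using (5). This gives $b_1^{-1}b_2^{-1}x=1$ for the loop $x$ in slab 0. Thus $x=b_2b_1$ in slab 0, and conjugating by $b_1$ gives $x=b_1b_2$ in slab 1.

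In the same way, carrying $u_2$ around gives $y=a_2^qa_1^p$ in slab 0 and $y=a_1^pa_2^q$ in slab 2. Therefore
$$a_1=b_1b_2h,\qquad a_2=b_2b_1h,\qquad b_1=h\,a_2^qa_1^p,\qquad b_2=h\,a_1^pa_2^q.\tag{6}$$

**Lemma 5.1.** *If $q=2p+1$, then $b_1a_1^{-(p+1)}$ normally generates $\pi_1(N)$.*

*Proof.* Let $G$ be the quotient by this element. Put $a=a_1$ and $b=b_2$, so that $b_1=a^{p+1}$ in $G$.

The first relation in (6) gives $h=b^{-1}a^{-p}$. In particular, $a$ and $b$ generate $G$. The fourth relation gives $a_2^q=b^2$. The third then gives
$$a^pba=b^2,\tag{7}$$
so $h=ab^{-2}$. The second gives
$$a_2=bzb^{-2},\qquad\text{where }z=a^{p+2}.$$

Since $a_2$ commutes with $a_2^q=b^2$, so does $z$. Since $z$ also commutes with $a$, it commutes with $b=a^{-p}b^2a^{-1}$. Thus $z$ is central, $a_2=zb^{-1}$, and
$$z^q=b^{q+2}.\tag{8}$$

In $G/\langle z\rangle$ we have $a^{p+2}=b^{q+2}=1$, and (7) becomes $ba=a^2b^2$. Hence
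$$a^2=b\,(ab^{-1})\,b^{-1},\qquad b^{-2}=a^{-2}\,(ab^{-1})\,a^2.$$
So $a^2$ and $b^{-2}$ are conjugate. Their order divides both $p+2$ and $q+2=2p+3$, which are coprime. Thus $a^2=b^2=1$, and then $ba=1$. Coprimality now gives $a=b=1$ in $G/\langle z\rangle$.

It follows that $G=\langle z\rangle$ is abelian. Then (7) gives $b=a^{p+1}$, and (8) gives $a^{q-2p-2}=1$. Since $q-2p-2=-1$, the group $G$ is trivial. ∎

**Proof of Theorem C.** Take $q=2p+1$, with $p$ large enough for Proposition 4.2. We impose the relation of Lemma 5.1 by an enlargement.

Attach $p+2$ one-handles to the page so as to divide $h_2$ into a row of $p+3$ holes. Label their standard loops so that
$$y=y's_1\cdots s_{p+1}s_0.$$
This adds the free generators $s_0,\dots,s_{p+1}$ to $\pi_1(X)=\pi_1(N)$.

Every ordered subproduct of $x,h,y',s_1,\dots,s_{p+1},s_0$ is represented by a simple closed curve in the enlarged surface $S$. On distinct pages of slab 1, add the $p+3$ vanishing cycles
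$$xhs_0,\qquad s_is_0\quad(1\le i\le p+1),\qquad hy's_0.$$
They impose the relations $s_0=a_1^{-1}$, then $s_i=a_1$, and finally $b_1a_1^{-(p+1)}=1$.

Use Lemma 2.1, working on the $S$ side of $\alpha$, to make these $p+3$ framings negative enough for Lemma 2.3. Call the resulting enlargement $\mathcal C$, and put $W=X\cup\mathcal C$.

By Lemma 5.1, $W$ is simply connected. It has the homotopy type of a 2-complex, and
$$\chi(W)=0-(p+2)+(p+3)=1.$$
Hence $W$ is contractible.

All new handles lie on the $N$ side of $T$. So the monodromy of $\partial W$ still splits along $\alpha$, with the same $T$ and $\gamma$. Let $\tau$ now denote the associated diffeomorphism of $\partial W$. It preserves the open book. By uniqueness of the supported contact structure, it is isotopic to a contactomorphism.

By Lemma 2.3, a blow-up of $Z$ splits as $\mathcal C\cup Z_W$. The cobordism $\mathcal C$ is a product near $T$. Lemma 2.2 then shows that $W\cup_{\tau^n}Z_W$ is a blow-up of $X\cup_{\tau^n}Z$. Thus
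$$Z_W\text{ detects }(W,\tau).\tag{9}$$
In particular, $\tau^n$ does not extend over $W$ when $n\ne0$. ∎

## 6. Proof of Theorem A

### The fillings

Regard $V$ as a planar fibration. Choose a collar of a boundary component of the page of $W$ that misses all vanishing cycles. In a small disk in this collar, insert the holes and vanishing cycles of $V$. This enlargement produces $W\natural V$.

Elsewhere in the collar make two more holes $w_1,w_2$, enclosed by a small curve $d_0$. Call the resulting page $\Sigma^+$ and the monodromy $\phi$.

Let $\Gamma$ be the pure mapping class group of the punctured sphere $\operatorname{int}\Sigma^+$. Fix a pseudo-Anosov element $f\in\Gamma$, and put $d_r=f^r(d_0)$. Add two vanishing cycles, namely $d_r$ and a curve parallel to $w_1$.

Let $\mathcal D_r$ be the whole enlargement, starting from $\partial W$, and let $(Y_r,\xi_r)$ be its outgoing end. For each $n$, the manifold
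$$V_{r,n}=W\cup_{\tau^n}\mathcal D_r$$
is a Stein filling of the planar contact manifold $(Y_r,\xi_r)$.

The curve $d_r$ bounds a pair of pants with $w_1$ and $w_2$. Once $w_1$ has been killed, $d_r$ is freely homotopic to the free generator $w_2$. So the last two pairs of handles cancel up to homotopy. The inclusion $V\subset V_{r,n}$ is therefore a homotopy equivalence, and it preserves the intersection form. This proves assertion (1) of the theorem.

Since $W$ is contractible, $\tau$ extends to a homeomorphism of $W$ [Fr]. For fixed $r$, the manifolds $V_{r,n}$ are therefore all homeomorphic. This proves assertion (2).

### The boundaries

**Lemma 6.1.** *For all large $r$, the manifold $Y_r$ is hyperbolic, and $\operatorname{vol}(Y_r)\to\infty$.*

*Proof.* Write $t=t_{d_0}$. In $\Gamma$, the monodromy of $Y_r$ is conjugate to $g_r=\phi f^rtf^{-r}$.

Both $t$ and $\phi$ fix $d_0$, and both have infinite order. To see this for $\phi$, choose two holes on the side of $L_1$ not containing $w_1,w_2$. Cap off all holes except these four. Every vanishing cycle of $W\natural V$ misses $d_0$, and $L_1$ becomes parallel to $d_0$. So $\phi$ maps to a positive power of $t_{d_0}$ on the four-punctured sphere.

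The curve complex is Gromov hyperbolic, and $f$ acts loxodromically on it [MM]. Let $f^\pm$ be its fixed points at infinity. Their stabilizers are virtually $\langle f\rangle$ (see [BF]), so they contain no reducible element of infinite order. Hence $\phi f^+\ne f^+$ and $tf^-\ne f^-$.

Fix a vertex $\omega$ of the curve complex, and consider the sequence
$$\dots,\ g_r^i\omega,\ g_r^i\phi f^r\omega,\ g_r^{i+1}\omega,\ \dots$$
The distances between consecutive terms tend to infinity with $r$. The Gromov products at its two kinds of corners are
$$(f^rt^{-1}\omega\mid\phi f^r\omega)_\omega\qquad\text{and}\qquad(f^{-r}\phi^{-1}\omega\mid tf^{-r}\omega)_\omega.$$
These stay bounded, because the two pairs converge to $(f^+,\phi f^+)$ and $(f^-,tf^-)$. By the local-to-global principle for broken geodesics, the stable translation length of $g_r$ tends to infinity. In particular, for large $r$ the map $g_r$ is pseudo-Anosov and its mapping torus is hyperbolic.

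Fix a puncture. Let $\bar d$ be the stable translation length of $g_r$ on the complex of arcs with an endpoint at that puncture. This complex has a coarsely equivariant, coarsely Lipschitz map to the curve complex. So $\bar d\to\infty$ as well.

Put $\chi=\chi(\Sigma^+)$. Futer and Schleimer [FuS, Theorem 1.5] prove that the corresponding maximal cusp torus satisfies
$$\frac{\bar d}{450\chi^4}<\text{area}\le9\chi^2\bar d,\qquad\text{height}>\frac{\bar d}{536\chi^4}.$$
Every slope other than the page boundary has length at least the height. Hence the normalized length, $\text{length}/\sqrt{\text{area}}$, of each binding meridian tends to infinity. The volume of the mapping torus also tends to infinity, since it is at least half the cusp area.

Hodgson and Kerckhoff [HK, §1] prove that a Dehn filling is hyperbolic if its normalized lengths satisfy $\sum\widehat L_i^{-2}<7.5832^{-2}$. They also show that the volume then drops by at most a universal constant. The lemma follows. ∎

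### The smooth structures

Fix a large $r$. In every fiber, fill in all the holes introduced in this section. The added vanishing cycles become null-homotopic on distinct pages, so they form a $(-1)$-framed unlink. Thus $\mathcal D_r$ embeds, relative to $\partial W$, in a blow-up of $\partial W\times[0,1]$.

By (9), there is a manifold $Z_r$, independent of $n$, such that
$$\operatorname{sw}(V_{r,n}\cup_{Y_r}Z_r)=\lambda|n|.\tag{10}$$

Since $Y_r$ is closed and hyperbolic, it has finitely many isotopy classes of diffeomorphisms, by Mostow rigidity and [GMT]. For fixed $n_0$, gluing $V_{r,n_0}$ to $Z_r$ therefore gives only finitely many closed manifolds, each with two orientations.

If $V_{r,n}$ is diffeomorphic to $V_{r,n_0}$, then $V_{r,n}\cup Z_r$ is one of these manifolds. By (10), this happens for only finitely many $n$. So infinitely many of the $V_{r,n}$ are pairwise non-diffeomorphic, which proves assertion (3).

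Finally, the volumes of the $Y_r$ are unbounded, so infinitely many distinct hyperbolic manifolds occur. This completes the proof of Theorem A. ∎
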